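\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ee}{\mathfrak e}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[Linear Transformations of CAR and CCR Algebras]{Implementation of
Arbitrary Linear Transformations of CAR and CCR Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

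\begin{abstract}
By a theorem of Binnenhei, a quasi--free endomorphism of the CAR or CCR
algebra is implementable on Fock space exactly when its one--particle
operator is complex linear up to a Hilbert--Schmidt term. We extend this
criterion to all real linear maps $T$, whether or not they preserve the
canonical relations, and to all quasi--free representations.

For Fermions, $T$ has to be a contraction which is complex linear up to a
Hilbert--Schmidt term and a term that is compact relative to the defect
operators of $T$. This interpolates between the Shale--Stinespring
condition for isometries and compactness of the antilinear part for strict
contractions. For Bosons, the Hilbert--Schmidt condition is joined by an
explicit trace condition, and non--Gaussian noise does not enlarge the
class of implementable maps. In both cases, $T$ is implementable in a
mixed quasi--free state if and only if it has an extension that is
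implementable on Fock space.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent{\sc This} paper treats one question about the algebras of the
canonical anticommutation and commutation relations (CAR and CCR): which
linear transformations of the test functions are induced by operators on
the representation space? For a Fermi field $B$ and a real linear map $T$,
we ask for bounded operators $\Psi_j$ with
\[
 \sum_j\Psi_j\Psi_j^*=1,\qquad \sum_j\Psi_jB(f)\Psi_j^*=B(Tf).
\]
For Bosons, the Weyl operator $w(f)$ is to be sent to a scalar multiple of
$w(Tf)$.

\subsection*{The implementation problem}
Let $J$ be the complex structure of the one--particle space. Shale
\cite{S} and Shale and Stinespring \cite{SS} found that a quasi--free
automorphism has a unitary implementer on Fock space if and only if
$[J,T]$ is Hilbert--Schmidt. The quasi--equivalence criteria of
\cite{PS,A,AY2} carry this over to mixed states. Binnenhei \cite{B1,B2,B}
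proved that the same Hilbert--Schmidt condition governs non--surjective
Bogoliubov operators on Fock space. His implementers are isometries with
orthogonal ranges. He constructed them explicitly and computed their
charges. The last chapter of \cite{B} proposes two extensions, one to
arbitrary quasi--free states and one to completely positive maps. Later
work on automorphisms includes a criterion for weak innerness \cite{Lo}
and implementation on spaces larger than Fock space \cite{Li}.

If $T$ does not preserve the canonical relations, the $\Psi_j$ cannot be
isometries with orthogonal ranges, and they define only a completely
positive map. Quasi--free maps of this kind, and their implementation,
were studied by Davies \cite{Da}, Evans \cite{E1,E2}, and Demoen,
Vanheuverzwijn and Verbeure \cite{DVV}. For free and $q$--deformed fields,
second quantization is available when $T$ extends to a complex linear
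contraction \cite{HR,W}. The recent papers \cite{C,T} deal with finitely
many Fermionic modes, where implementability is no obstacle. These works
start from a specified class of completely positive maps. To our
knowledge, the maps $T$ which admit \emph{some} implementation have not
been determined before.

\subsection*{What is proved here}
\emph{Section~\ref{s1}} fixes the setting and supplies some lemmas on
operator inequalities which hold up to a trace class error.

\emph{Section~\ref{s2}} solves the problem for Fermions. For a contraction
$T$ put $D_T=(1-T^*T)^{1/2}$. By Theorem~\ref{CAR}, $T$ is implementable
on Fock space if and only if there are a complex linear operator $L$ and
compact operators $C,C'$ such that
\[
 T-L-CD_T\quad\text{and}\quad T-L-D_{T^*}C'
 \quad\text{are Hilbert--Schmidt.}
\]
For an isometry this is Binnenhei's condition. For $\|T\|<1$ it says only
that $[J,T]$ is compact. Proposition~\ref{COMM} restates the criterion as
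an inequality for the commutator, without $L$. The implementable maps turn
out to be the countable convex combinations of corners of implementable
Bogoliubov operators. A single corner is in general not enough.

\emph{Section~\ref{s3}} does the same for Bosons. Put $\Delta=J-T^*JT$. By
Theorem~\ref{CCR}, $T$ is implementable on Fock space if and only if it is
bounded, $[J,T]$ is Hilbert--Schmidt, and
\[
 \tr\bigl(|\Delta|-J|\Delta|J+J\Delta+\Delta J\bigr)<\infty .
\]
Binnenhei's theorem is the case $\Delta=0$.

Both theorems are proved for an arbitrary quasi--free state. The condition
is then that some extension of $T$ to the one--particle space of the state
satisfies the Fock criterion. We use the existence of Binnenhei's
implementers. Necessity is proved directly, without the
quasi--equivalence criteria.

\section{Fields, Implementers and Operator Inequalities}\label{s1}
\subsection{Quasi--free representations and implementability}
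All Hilbert spaces are separable. Let $\h$ be complex and infinite
dimensional, with inner product antilinear on the left. On any complex
Hilbert space we write
\[
 Jf=if,\qquad (f,g)=\RE\ip fg,\qquad \sigma(f,g)=\IM\ip fg=(Jf,g).
\]
\emph{Operators} between one--particle spaces are bounded and real linear
unless stated otherwise, and adjoints refer to $(\cdot,\cdot)$. We write
$X\sim Y$ if $X-Y$ is Hilbert--Schmidt, and likewise for real bilinear
forms. An operator $X$ is \emph{restricted} if $[J,X]\sim0$, that is, if
$X\sim L$ for some complex linear $L$. Sums, products, adjoints and
inverses of restricted operators are restricted. For every operator $M$,
\begin{equation}\label{cayley}
 U_M=\begin{pmatrix}2M(1+M^*M)^{-1}\\(1-M^*M)(1+M^*M)^{-1}\end{pmatrix}
\end{equation}
is an isometry. It is restricted, or complex linear, if $M$ is.

Let $\F=\F(\h)$ be the antisymmetric (CAR) or symmetric (CCR) Fock space,
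with vacuum $\Omega$, number operator $\mathbf N$ and self--adjoint fields
$B(f)=a(f)+a^*(f)$. Thus $B(f)\Omega=f$. In the CAR case
$\{B(f),B(g)\}=2(f,g)$. In the CCR case the unitaries $w(f)=e^{iB(f)}$
satisfy $w(f)w(g)=e^{-i\sigma(f,g)}w(f+g)$ and
$\ip\Omega{w(f)\Omega}=e^{-\|f\|^2/2}$.

The GNS representation of any quasi--free state arises by letting $f$ run
through a real subspace $H$ of a suitable $\h$. (Take for $\h$ the Hilbert
space defined by the two--point function.) We therefore fix an arbitrary
closed real subspace $H\subset\h$, with inclusion $\iota$, real orthogonal
projection $Q$ and real orthogonal complement $H^\perp$. The Fock
representation is the case $H=\h$.

\begin{Def}\label{DEF}
A real linear map $T:H\to\h$ is \emph{implementable} if there is a
sequence of bounded complex linear operators $\Psi_j$ on $\F$ with
$\sum_j\Psi_j\Psi_j^*=1$ such that, for all $f\in H$,
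\[
 \sum_j\Psi_jB(f)\Psi_j^*=B(Tf)\quad\text{(CAR)},\qquad
 \sum_j\Psi_jw(f)\Psi_j^*=\chi(f)w(Tf)\quad\text{(CCR)}.
\]
The sums converge strongly, and $\chi:H\to\CC$ may be any function.
\end{Def}

We collect the implementers in the isometry $W:\F\to\F\otimes\ell^2$,
$W\psi=\sum_j\Psi_j^*\psi\otimes e_j$, and write $x$ for $x\otimes1$. Then
$\sum_j\Psi_jx\Psi_j^*=W^*xW$.

An operator $V:\h\to\kk$ into another complex Hilbert space is a
\emph{Bogoliubov operator} if $V^*V=1$ (CAR), or $V^*JV=J$ (CCR). After a
unitary identification of $\kk$ with $\h$, the sufficiency part of
\cite[Theorems 2.3 and 3.3]{B} reads as follows.

\begin{Th}[Binnenhei]\label{BIN}
For every restricted Bogoliubov operator $V:\h\to\kk$ there are isometries
$\Theta_j:\F(\h)\to\F(\kk)$ with $\sum_j\Theta_j\Theta_j^*=1$ such that
$x\mapsto\sum_j\Theta_jx\Theta_j^*$ sends $B(f)$ to $B(Vf)$
\textup{(CAR)}, or $w(f)$ to $w(Vf)$ \textup{(CCR)}.
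\end{Th}

Call an operator $T$ on $\h$ \emph{elementary} if it is the first
component of a restricted Bogoliubov operator
$V=\binom TN:\h\to\h\oplus\ee$, for some complex Hilbert space $\ee$.

\begin{Lem}\label{ELEM}
Elementary operators are implementable. In the CCR case one can take
$\chi(f)=e^{-\|Nf\|^2/2}$.
\end{Lem}
\begin{proof}
Let $E:\F(\h\oplus\ee)\to\F(\h)$ be the orthogonal projection. Then
$EB(f\oplus g)E^*=B(f)$, respectively
$Ew(f\oplus g)E^*=e^{-\|g\|^2/2}w(f)$. Put $\Psi_j=E\Theta_j$.
\end{proof}

Finite sums of vectors $a^*(h_1)\cdots a^*(h_n)\Omega\otimes e$ will be
called \emph{simple}. They are dense in $\F\otimes\ell^2$.

\begin{Lem}\label{FOCK}
Let $\psi,\eta\in\F\otimes\ell^2$, with $\eta$ simple. Then
$h\mapsto a(h)\eta$ has finite rank and, as forms in $f,h\in\h$,
\[
 \ip\psi{B(f)B(h)\eta}\sim\ip fh\ip\psi\eta .
\]
In particular $\ip\psi{B(f)h}\sim\ip fh\ip\psi\Omega$ for $\psi\in\F$.
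\end{Lem}
\begin{proof}
The first claim is clear. We have
\[
 B(f)B(h)\eta=\ip fh\eta+a^*(f)a^*(h)\eta\pm a^*(h)a(f)\eta+B(f)a(h)\eta .
\]
The last two terms give bounded forms of finite rank. In the second term
we may replace $\psi$ by a truncation $\psi'$ of bounded particle number.
For a complex orthonormal basis,
$\sum_{m,n}\|a(e_m)a(e_n)\psi'\|^2
=\ip{\psi'}{\mathbf N(\mathbf N-1)\psi'}<\infty$. So this term gives a
Hilbert--Schmidt form as well.
\end{proof}

\subsection{Inequalities up to trace class}
We shall often use Douglas' lemma \cite{Do}: if $\|Xv\|\le\|Yv\|$ for all
$v$, then $X=GY$ with a contraction $G$. For $D\ge0$ put
\[
 |X|_D=\inf\{\|A\|:X\sim AD\}\in[0,\infty].
\]
This is subadditive in $X$. An inequality $X^*X\le c^2D^2+\tau$ with
$\tau\ge0$ of trace class gives $|X|_D\le c$ by Douglas' lemma.
Conversely, $|X|_D<c$ gives such an inequality.

\begin{Lem}\label{ZERO}
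$|X|_D=0$ if and only if $X\sim CD$ with $C$ compact.
\end{Lem}
\begin{proof}
If $X\sim CD$, approximate $C$ by finite rank operators. Conversely, let
$X\sim A_kD$ with $\|A_k\|\le2^{-k}$, and put $A'_k=A_k-A_{k+1}$. Since
$A_k'D\sim0$, there are finite rank projections $p_k$ with
$\|(1-p_k)A_k'D\|_2\le2^{-k}$. Hence $X\sim A_1D\sim(\sum_kp_kA_k')D$.
\end{proof}

For a contraction $T$ on $\h$ we define
\[
 \|X\|_T=\max\bigl(|X|_{D_T},|X^*|_{D_{T^*}}\bigr),\qquad
 \I(T)=\{X:\|X\|_T=0\}.
\]
By Lemma~\ref{ZERO}, the Fermionic criterion of the introduction reads
$T-L\in\I(T)$.

The next lemma removes trace class errors from two inequalities at once.
Its proof imitates the cut--off by outer functions familiar from Hardy
space theory. For the use of triangular matrices in that r\^ole, compare
\cite{Pi}.

\begin{Lem}\label{CHOL}
On a real or complex Hilbert space, let $X^*X\le A_1+\tau_1$ and
$XX^*\le A_2+\tau_2$, where $A_i,\tau_i\ge0$, the $\tau_i$ are of trace
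class, and all operators are linear over the scalar field. Then there is
$Y\sim X$, linear over that field, with $Y^*Y\le A_1$ and $YY^*\le A_2$.
\end{Lem}
\begin{proof}
Suppose first that the dimension is finite and that the $A_i$ are
invertible. Let $(A,\tau)$ be either of the two pairs. Choose an
orthonormal basis in which $D=A^{1/2}$ is diagonal, with entries
$d_1\ge d_2\ge\dots>0$. Write $A+\tau=R^*R$ with $R$ upper triangular and
$R_{mm}>0$. Then $C=DR^{-1}$ is an upper triangular contraction, so
$R_{mm}\ge d_m$.

The holomorphic function $D^{-z}CD^z$ has entries $C_{mn}(d_n/d_m)^z$,
$n\ge m$. It is bounded for $\RE z\ge0$ and contractive for $\RE z=0$. By
the Phragm\'en--Lindel\"of principle, its value $Z=R^{-1}D$ at $z=1$ is a
contraction. Moreover $Z^*(A+\tau)Z=A$, and
\[
 \|R(1-Z)\|_2^2=\|R-D\|_2^2
 =\tr\tau+2\sum_m(d_m^2-R_{mm}d_m)\le\tr\tau .
\]
Let $Z_1,Z_2$ belong to the two pairs and put $Y=Z_2^*XZ_1$. Both desired
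inequalities hold. From $X-Y=(1-Z_2)^*X+Z_2^*X(1-Z_1)$ we get
$\|X-Y\|_2\le(\tr\tau_1)^{1/2}+(\tr\tau_2)^{1/2}$.

In general, take finite rank projections $p_n\uparrow1$. Apply the above
to the compressions of $X$, $A_i+1/n$ and $\tau_i$, obtaining $Y_n$. The
operators $p_nXp_n-Y_n$ are bounded in Hilbert--Schmidt norm, so a
subsequence of the $Y_n$ converges weakly to some $Y\sim X$. The two
inequalities pass to the limit by weak lower semicontinuity of the norm.
\end{proof}

\begin{Lem}\label{PATCH}
Let $T$ be a contraction and $M$ an operator on $\h$. If
$\inf_L\|M-L\|_T=0$, where $L$ runs through the complex linear operators,
then $M-L\in\I(T)$ for one such $L$.
\end{Lem}
\begin{proof}
Let $X$ be complex linear with $\|X\|_T<c$. Write $X=A_1D_T+F_1$ and
$X^*=A_2D_{T^*}+F_2$, where $\|A_i\|<c$ and $F_i\sim0$. Choose a complex
linear finite rank projection $p$ with $\|(1-p)F_i\|_2<c$. By
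Lemma~\ref{CHOL} over $\CC$, there is a complex linear $Y\sim X$ with
$Y^*Y\le X^*(1-p)X$ and $YY^*\le X(1-p)X^*$. Douglas' lemma then gives
\begin{equation}\label{small}
 Y=A_1'D_T+F_1',\qquad Y^*=A_2'D_{T^*}+F_2',\qquad
 \|A_i'\|<c,\quad\|F_i'\|_2<c .
\end{equation}

Now choose $L_k$ with $\|M-L_k\|_T<2^{-k}$. Apply this construction to
$X=L_{k+1}-L_k$ and $c=2^{1-k}$, obtaining $Y_k$. The series
$L=L_1+\sum_kY_k$ converges in norm, and $L-L_n\sim\sum_{k\ge n}Y_k$.
Summing \eqref{small} gives $\|L-L_n\|_T\le2^{2-n}$. Hence $\|M-L\|_T=0$.
\end{proof}

\section{Linear Transformations of the CAR Algebra}\label{s2}
\subsection{Implementability of contractions}
Since $\|B(f)\|=\|f\|$, an implementable map $T:H\to\h$ is a contraction.
Let $T_0=TQ$ be its extension by zero, and put
\[
 D_1=D_{T_0}=D_T\oplus1_{H^\perp},\qquad D_2=D_{T_0^*}=D_{T^*}.
\]
We first extract a complex linear operator from the implementers.

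\begin{Prop}\label{NEC}
If $T$ is implementable, there are a contraction $\hat T$ on $\h$
extending $T$ and a complex linear $L$ with $\hat T-L\in\I(T_0)$.
\end{Prop}
\begin{proof}
Put $\xi=W\Omega$, and define $\hat T$ by
$(g,\hat Th)=\RE\ip{Wg}{B(h)\xi}$ for $g,h\in\h$. This is a contraction
which extends $T$. For $f\in H$ and $g\in\h$ let
$\delta(f,g)=B(f)W-WB(g)$. By the CAR and $W^*B(f)W=B(Tf)$,
\[
 \delta(f,g)^*\delta(f,g)=\bigl(\|f\|^2+\|g\|^2-2(g,Tf)\bigr)1 .
\]
In particular,
\begin{equation}\label{delta}
 \|\delta(f,Tf)\|=\|D_Tf\|,\qquad \|\delta(T^*g,g)\|=\|D_2g\| .
\end{equation}

Let $\eps>0$. Choose a simple vector $\eta$ with $\ip\xi\eta=1$ such that
$\zeta=\eta-\xi$ has norm at most $\eps$. Define operators $L_\eps$ and
$X$ by
\[
 \ip g{L_\eps h}=\ip{Wg}{a^*(h)\eta},\qquad
 (g,Xh)=\RE\ip{Wg}{B(h)\zeta}.
\]
Then $L_\eps$ is complex linear, and $X\sim L_\eps-\hat T$ by
Lemma~\ref{FOCK}. We estimate $X$ in two ways.

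First let $h=f+k$ with $f\in H$, $k\in H^\perp$. Then
\[
 (g,Xh)=\RE\ip{B(Tf)g}{W^*\zeta}
 +\RE\ip{\delta(f,Tf)g+B(k)Wg}{\zeta}.
\]
The first form is Hilbert--Schmidt by Lemma~\ref{FOCK}, because
$\ip\Omega{W^*\zeta}=\ip\xi\zeta=0$. By \eqref{delta}, the second is
bounded by $\sqrt2\,\eps\|g\|\|D_1h\|$. Thus $|X|_{D_1}\le\sqrt2\,\eps$.

Next use $Wg=B(T^*g)\xi-\delta(T^*g,g)\Omega$. The CAR imply
$\RE\ip\xi{B(f)B(h)\xi}=(f,h)$, so
\[
 (g,Xh)=\bigl[\RE\ip\xi{B(T^*g)B(h)\eta}-(T^*g,h)\bigr]
 -\RE\ip{\delta(T^*g,g)\Omega}{B(h)\zeta}.
\]
The bracket is Hilbert--Schmidt by Lemma~\ref{FOCK}. The last term is
bounded by $\eps\|D_2g\|\|h\|$. Thus $|X^*|_{D_2}\le\eps$.

We have shown that $\|\hat T-L_\eps\|_{T_0}\le\sqrt2\,\eps$, and
Lemma~\ref{PATCH} applies.
\end{proof}

For mixed states the defect operators of $T_0$ must be replaced by those
of the extension. A compact change of the extension achieves this.

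\begin{Lem}\label{SHRINK}
Let $\hat T$ be a contractive extension of $T$ with $\hat T-L\in\I(T_0)$.
Then $T$ has a contractive extension $T'$ with $T'-L\in\I(T')$.
\end{Lem}
\begin{proof}
We use the standard parameterization of contractive extensions
(cf.~\cite{Pa}). For a contraction $\Gamma:H^\perp\to\h$ put
$T_\Gamma(f+k)=Tf+D_2\Gamma k$. From $T^*D_2=D_TT^*$ one finds that
$T_\Gamma$ is a contraction, with
\begin{equation}\label{defects}
 \|D_{T_\Gamma}(f+k)\|^2=\|D_Tf-T^*\Gamma k\|^2+\|D_\Gamma k\|^2,\qquad
 \|D_{T_\Gamma^*}g\|=\|D_{\Gamma^*}D_2g\| .
\end{equation}
Since $\hat T(1-Q)\hat T^*\le D_2^2$, we have $\hat T=T_\Gamma$ for some
$\Gamma$. By Lemma~\ref{ZERO} there are compact $C_1,C_2,C_3$ with
\[
 \hat T-L\sim(f+k\mapsto C_1D_Tf+C_2k),\qquad(\hat T-L)^*\sim C_3D_2 .
\]

Put $C=C_1T^*\Gamma+C_2$, $K_1=c|C|$ and $K_2=c|C_3|$, where $c>0$ is so
small that $K_i\le1$. Let $\Gamma'=(1-K_2)\Gamma(1-K_1)$. As
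$(1-K_i)^2\le1-K_i$,
\[
 \|D_{\Gamma'}k\|^2\ge\|K_1^{1/2}k\|^2+\|K_2^{1/2}\Gamma(1-K_1)k\|^2 .
\]
The $K_i^{1/2}$ are compact. Hence $K_1$ and $K_2\Gamma(1-K_1)$ are
compact left multiples of $D_{\Gamma'}$. The same is then true of $C$ and
of $\Gamma-\Gamma'=\Gamma K_1+K_2\Gamma(1-K_1)$. By symmetry, $C_3$ and
$(\Gamma-\Gamma')^*$ are compact left multiples of $D_{\Gamma'^*}$.

Let $T'=T_{\Gamma'}$. Up to a Hilbert--Schmidt operator, $T'-L$ sends
$f+k$ to
\[
 C_1(D_Tf-T^*\Gamma'k)+Ck-(C_1T^*+D_2)(\Gamma-\Gamma')k .
\]
Also $(T'-L)^*\sim(C_3-(\Gamma-\Gamma')^*)D_2$. Now \eqref{defects} for
$\Gamma'$ and Douglas' lemma give $T'-L\in\I(T')$.
\end{proof}

For the converse direction we split off elementary operators one at a
time. For an operator $X$ on $\h$, let $\tilde X$ be the self--adjoint
operator $f\oplus g\mapsto X^*g\oplus Xf$ on $\h\oplus\h$.

\begin{Prop}\label{SPLIT}
Let $T$ be a contraction on $\h$ with $T-L\in\I(T)$ for a complex linear
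$L$. Then $T=\sum_{k\ge1}\frac18(\frac78)^{k-1}T_k$ with elementary $T_k$.
\end{Prop}
\begin{proof}
The quadratic form of $1-\tilde T$ is
\begin{equation}\label{form}
 G_T(f,g)=\|D_Tf\|^2+\|g-Tf\|^2=\|D_{T^*}g\|^2+\|f-T^*g\|^2 .
\end{equation}
By Lemma~\ref{CHOL} over $\mathbb R$, there is $Y\sim T-L$ with
$Y^*Y\le D_T^2$ and $YY^*\le D_{T^*}^2$. The operator $M=T-Y$ is
restricted. By \eqref{form}, both $\|g-Mf\|^2$ and $\|f-M^*g\|^2$ are at
most $2G_T(f,g)$. Therefore $(1-\tilde M)^2\le4(1-\tilde T)$.

The first component $T_1=2M(1+M^*M)^{-1}$ of $U_M$ is elementary, and
\[
 1-\tilde T_1=(1-\tilde M)^2(1+\tilde M^2)^{-1}\le4(1-\tilde T).
\]
Define $T'$ by $T=\frac18T_1+\frac78T'$. Then
$1-\tilde T'\ge\frac47(1-\tilde T)\ge0$, so $T'$ is a contraction.
Minimizing \eqref{form} over $g$, or over $f$, gives
$D_{T'}^2\ge\frac47D_T^2$ and $D_{T'^*}^2\ge\frac47D_{T^*}^2$. Hence
$\I(T)\subset\I(T')$. If $T_1\sim L_1$ with $L_1$ complex linear, then
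\[
 T'-\tfrac17(8L-L_1)\sim\tfrac87(T-L)\in\I(T').
\]
So $T'$ satisfies the hypothesis again, and we can iterate. The remainder
after $n$ steps has norm at most $(7/8)^n$.
\end{proof}

\begin{Th}\label{CAR}
For a contraction $T:H\to\h$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ is implementable.
\item[(b)] There are a contraction $\hat T$ on $\h$ extending $T$ and a
 complex linear $L$ with $\hat T-L\in\I(TQ)$.
\item[(c)] There are a contraction $\hat T$ on $\h$ extending $T$ and a
 complex linear $L$ with $\hat T-L\in\I(\hat T)$.
\item[(d)] $T$ is the restriction of a countable convex combination of
 elementary operators.
\end{itemize}
In particular, a real linear map $T$ on $\h$ is implementable in the Fock
representation if and only if it is a contraction and $T-L\in\I(T)$ for
some complex linear $L$.
\end{Th}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are
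Proposition~\ref{NEC}, Lemma~\ref{SHRINK} and Proposition~\ref{SPLIT}.
Suppose $T=\sum_kp_kT_k|_H$ as in (d), and let $(\Psi_{kj})_j$ implement
$T_k$ by Lemma~\ref{ELEM}. Then the operators $p_k^{1/2}\Psi_{kj}$
implement $T$.
\end{proof}

For strict contractions the criterion can be read off from two--point
functions. Let $\iota_\CC,T_\CC:H\otimes_{\mathbb R}\CC\to\h$ be the
complex linear extensions of $\iota$ and $T$. The operators
$S=\iota_\CC^*\iota_\CC$ and $S_T=T_\CC^*T_\CC$ represent the two--point
functions of $B(f)$ and of $B(Tf)$.

\begin{Cor}\label{STRICT}
If $\|T\|<1$, then $T$ is implementable if and only if $S_T\le S+C$ for
some compact $C\ge0$.
\end{Cor}
\begin{proof}
Here $D_1$ and $D_2$ are invertible, so $\I(T_0)$ consists of all compact
operators. Under (b), we have $T_\CC=L\iota_\CC$ and $L^*L\le1$ modulo
compact operators. This gives the inequality.

Conversely, Douglas' lemma gives $T_\CC=L\iota_\CC+L'C^{1/2}$ with complex
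linear contractions $L,L'$. So $T_0-LQ$ is compact, and
$L(1-Q)L^*\le D_2^2$ modulo compact operators. Thus
$\Gamma_0=D_2^{-1}L|_{H^\perp}$ has essential norm at most $1$. It differs
from the contraction $\Gamma=\Gamma_0\max(1,|\Gamma_0|)^{-1}$ by a compact
operator, and $\hat T=T_\Gamma$ satisfies (b).
\end{proof}

\subsection{The semigroup of implementable contractions}
In this subsection $H=\h$. By Definition~\ref{DEF}, the implementable
contractions form a convex semigroup. The criterion of Theorem~\ref{CAR}
is symmetric in $T$ and $T^*$. The space $\I(T)$ is the Hilbert--Schmidt
class if $D_T=0$, and consists of all compact operators if $\|T\|<1$. This
proves

\begin{Cor}
A contraction is implementable if and only if its adjoint is. An isometry
$T$ is implementable if and only if $[J,T]$ is Hilbert--Schmidt. A strict
contraction $T$ is implementable if and only if $[J,T]$ is compact.
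\end{Cor}

The operator $L$ can be eliminated from the criterion. Pass to the
complexification of the real Hilbert space $\h\oplus\h$, with complex
conjugation denoted by a bar. Let $P=\frac12(1-iJ)$ be the basis
projection, so that $\bar P=1-P$.

\begin{Prop}\label{COMM}
A contraction $T$ on $\h$ is implementable if and only if for every
$\eps>0$ there is a trace class operator $\tau\ge0$ such that, for all
$z$,
\[
 |\ip z{[P,\tilde T]z}|^2\le
 4\|Pz\|^2\,\ip z{(\eps(1-\tilde T^2)+\tau)z}.
\]
\end{Prop}
\begin{proof}
Let $X=T-L\in\I(T)$. Then $[P,\tilde T]=[P,\tilde X]$, and
$\tilde X^2\le\eps(1-\tilde T^2)+\tau$ for a suitable $\tau$. The
inequality follows from Cauchy--Schwarz.

Conversely, put $A=\eps(1-\tilde T^2)+\tau$. The inequality says that
$q(t)=t^2P+it[P,\tilde T]+A$ is positive for all real $t$. By the operator
Fej\'er--Riesz theorem \cite{R}, a positive operator valued trigonometric
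polynomial of degree one has the form
$(Q_0+e^{i\theta}Q_1)^*(Q_0+e^{i\theta}Q_1)$. Applied to $q(t)/(1+t^2)$
with $t=\tan(\theta/2)$, it gives $q(t)=(tE+F)^*(tE+F)$.

Comparing coefficients, we see that $Y=-iE^*F$ satisfies
\[
 Y=PY,\qquad Y^*Y\le A,\qquad Y-Y^*=[P,\tilde T].
\]
Hence $YP$ is self--adjoint and $Y\bar P=P\tilde T\bar P$. So
$X'=Y+\bar Y$ is real and self--adjoint, $\tilde T-X'$ commutes with $P$,
and $X'^2\le A+\bar A$. Let $X$ be the block of $X'$ which maps the first
copy of $\h$ to the second. Then $T-X$ is complex linear and
$\|X\|_T\le\sqrt{2\eps}$. Now apply Lemma~\ref{PATCH} and
Theorem~\ref{CAR}.
\end{proof}

The elementary operators are singled out by the mean number of particles
created from the vacuum.

\begin{Prop}\label{FINITE}
For a contraction $T$ on $\h$ the following are equivalent:
\textup{(a)} $T$ is elementary; \textup{(b)} $T$ and $D_T$ are restricted;
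\textup{(c)} $T$ has implementers with
$\|\mathbf N^{1/2}W\Omega\|<\infty$.
\end{Prop}
\begin{proof}
Under (b), take $N=D_T$ to get (a). Under (a) we have $D_T=|N|$ and
$J^*D_TJ=|J^*NJ|$. So (b) follows from the Araki--Yamagami inequality
$\||X|-|Y|\|_2\le\sqrt2\|X-Y\|_2$ \cite{AY1}.

Since $2a(f)=B(f)+iB(Jf)$, the implementers of Lemma~\ref{ELEM} satisfy
$2\|a(f)W\Omega\|=\|(V+JVJ)f\|$. Thus (a) implies (c). Under (c), the map
$f\mapsto a(f)W\Omega$ is Hilbert--Schmidt, so the isometry
$f\mapsto B(f)W\Omega$ is restricted. Its component in $W\h$ is $WT$,
which gives (a).
\end{proof}

\begin{Ex}\label{EX1}
Let $(e_n)$ be an orthonormal basis of $\h$, and put $Te_n=e_n$,
$T(ie_n)=(1-s_n)ie_n$, where $0\le s_n\le1$. Then $T$ is implementable if
and only if $s_n\to0$. Indeed $[J,T]$ must be compact, and in that case
$L=1$ works. On the other hand, $T$ is restricted only for
$\sum s_n^2<\infty$, and elementary only for $\sum s_n<\infty$.
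\end{Ex}

\begin{Ex}
On $\bigoplus_n\CC^2$ let
$T=\bigoplus_nr_n(\cos\theta_n+K\sin\theta_n)$, where
$K(z_1,z_2)=(-\bar z_2,\bar z_1)$ and $0\le r_n\le1$. This describes pair
creation with damping. The defect operators are complex linear, so
$\I(T)$ is invariant under $X\mapsto JXJ$. The criterion therefore says
that the antilinear part of $T$ lies in $\I(T)$, that is,
\[
 \sum_n\bigl(r_n^2\sin^2\theta_n-\eps(1-r_n^2)\bigr)_+<\infty
 \qquad\text{for all }\eps>0 .
\]
For $\theta_n=n^{-\alpha}$ and $1-r_n^2=n^{-\beta}$ with
$\alpha,\beta>0$, this means $2\alpha>\min(1,\beta)$.
\end{Ex}

\section{Linear Transformations of the CCR Algebra}\label{s3}
\subsection{Symplectic dilations and extensions}
For a skew--adjoint operator $\Delta$ on $\h$ put
\[
 \Lambda(\Delta)=|\Delta|-J|\Delta|J+J\Delta+\Delta J .
\]

\begin{Lem}\label{TRACE}
One has $\Lambda(\Delta)\ge0$. An operator $T$ on $\h$ is elementary if
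and only if it is restricted and $\tr\Lambda(J-T^*JT)<\infty$.
\end{Lem}
\begin{proof}
Write $\Delta=u|\Delta|$. Then $u$ is an orthogonal complex structure on
$\ee=(\ker\Delta)^\perp$ and commutes with $|\Delta|$. The operator
$N_0=|\Delta|^{1/2}:\h\to\ee$ satisfies
\[
 N_0^*uN_0=\Delta,\qquad(uN_0-N_0J)^*(uN_0-N_0J)=\Lambda(\Delta).
\]
This proves positivity. Now let $\Delta=J-T^*JT$, and give $\ee$ the
complex structure $u$. Then $\binom T{N_0}$ is a Bogoliubov operator, and
it is restricted under the stated conditions.

Conversely, let $\binom TN$ be a restricted Bogoliubov operator, so that
$N^*JN=\Delta$. Take complex linear finite rank projections
$p_n\uparrow1$ and put $\Delta_n=p_n\Delta p_n$. Since
$\tr|\Delta_n|\le\|Np_n\|_2^2$,
\[
 \tr\Lambda(\Delta_n)=2\tr|\Delta_n|+2\tr J\Delta_n
 \le2\|Np_n\|_2^2+2\tr J\Delta_n=\|[J,N]p_n\|_2^2 .
\]
As $\Lambda(\Delta_n)\to\Lambda(\Delta)$ strongly, Fatou's lemma gives
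$\tr\Lambda(\Delta)\le\|[J,N]\|_2^2<\infty$.
\end{proof}

\begin{Lem}\label{WITT}
Let $U:\h\to\kk$ be a complex linear isometry. Let $V:H\to\kk$ be
injective, preserve $\sigma$, and satisfy $V\sim U|_H$. Then $\binom V0$
extends to a restricted Bogoliubov operator $\h\to\kk\oplus\ell^2$.
\end{Lem}
\begin{proof}
Put $U_1=U|_H$ and $U_2=U|_{H^\perp}$. Being an injective compact
perturbation of an isometry, $V$ is bounded below. Define
\[
 \Pi=1-V(V^*V)^{-1}V^*,\qquad R_0=U_2-JV(V^*V)^{-1}(U_1-V)^*JU_2 .
\]
Then $R_0\sim U_2$ and $V^*JR_0=U_1^*JU_2$. Also $\Pi U_2\sim U_2$,
because $U_1^*U_2=0$. The operator $b=U_2^*JU_2-R_0^*JR_0$ is
skew--adjoint and Hilbert--Schmidt.

Put $R=R_0-\frac12J\Pi U_2b$. Since $V^*\Pi=0$, we still have
$V^*JR=U_1^*JU_2$, and $R\sim U_2$. Since $R_0^*\Pi U_2\sim1$, each of the
two cross terms in $R^*JR$ equals $\frac12b$ up to trace class. Hence
$c=U_2^*JU_2-R^*JR$ is skew--adjoint and of trace class.

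Write $c=\sum_n\lambda_n\bigl(y_n(x_n,\cdot)-x_n(y_n,\cdot)\bigr)$, with a
real orthonormal system $x_n,y_n$ and summable $\lambda_n>0$. Define a
Hilbert--Schmidt operator $R':H^\perp\to\ell^2$ by
$(R'k)_n=\lambda_n^{1/2}((x_n,k)+i(y_n,k))$. Then $R'^*JR'=c$. So
$f+k\mapsto(Vf+Rk)\oplus R'k$ preserves $\sigma$, and it differs from
$\binom U0$ by a Hilbert--Schmidt operator.
\end{proof}

\subsection{Implementability of linear maps}

\begin{Th}\label{CCR}
For a real linear map $T:H\to\h$, not assumed to be bounded, the following
are equivalent.
\begin{itemize}
\item[(a)] $T$ is implementable.
\item[(b)] $T$ is the restriction of an elementary operator.
\item[(c)] $T$ extends to a restricted operator $\hat T$ on $\h$ with
 $\tr\Lambda(J-\hat T^*J\hat T)<\infty$.
\end{itemize}
In this case the implementers can be chosen so that $\chi$ is Gaussian.
\end{Th}
\begin{proof}
By Lemmas~\ref{ELEM} and~\ref{TRACE}, only (a)$\Rightarrow$(b) remains.

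1. \emph{Boundedness.} If $f_n\to0$, then $w(f_n)\to1$ strongly, so
\[
 \chi(f_n)e^{-\|Tf_n\|^2/2}=\ip{W\Omega}{w(f_n)W\Omega}\to1 .
\]
As $|\chi|\le1$, this forces $Tf_n\to0$. Thus $T$ is bounded.

2. \emph{A Hilbert space of isometries.} Put $u(f)=w(f)Ww(-Tf)$ for
$f\in H$. By the Weyl relations and Definition~\ref{DEF}, every product
$u(f)^*u(f')$ is a scalar. The norm closed complex span $\E$ of the $u(f)$
is therefore a Hilbert space, with $u^*u'=\ip u{u'}1$. The map
$u\otimes\psi\mapsto u\psi$ embeds $\E\otimes\F$ isometrically in
$\F\otimes\ell^2$. The formula $\pi(f)u=w(f)uw(-Tf)$ defines unitaries on
$\E$.

Choose a simple vector $\eta$ whose projection onto $\E\Omega$ is a unit
vector $u_0\Omega$. Then $\ip{u_0}u=\ip\eta{u\Omega}$ for all $u\in\E$,
and hence
\[
 \ip{\pi(tf)u_0}u=\ip{w(tf)\eta}{u\,w(tTf)\Omega}.
\]
The right side is differentiable at $t=0$, uniformly for $\|u\|\le1$. So
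$\pi(tf)u_0$ has a norm derivative $iNf$ at $t=0$, given by
\begin{equation}\label{noise}
 \ip u{Nf}=\ip{u\Omega}{B(f)\eta}-\ip{uTf}\eta .
\end{equation}
This shows that $N:H\to\E$ is bounded and real linear. Differentiating
$w(tf)u_0\psi=(\pi(tf)u_0)w(tTf)\psi$ for a finite particle vector $\psi$,
we find that $u_0\psi$ lies in the domain of $B(f)$, and that
\begin{equation}\label{leibniz}
 B(f)u_0\psi=(Nf)\psi+u_0B(Tf)\psi .
\end{equation}

Let $V=\binom TN:H\to\h\oplus\E$, and let $j$ be the complex linear
isometry $g\oplus u\mapsto u_0g+u\Omega$. By \eqref{leibniz},
$jVf=B(f)u_0\Omega$. For a unit vector $\psi$ in the domains of $B(f)$ and
$B(f')$, differentiation of the Weyl relations gives
$\IM\ip{B(f)\psi}{B(f')\psi}=\sigma(f,f')$. Thus $V$ preserves $\sigma$.
It is injective because $B(f)$ has no kernel for $f\ne0$.

3. \emph{Comparison with a complex linear operator.} Put
$Lh=j^*a^*(h)\eta$ for $h\in\h$. This operator is complex linear and
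differs from $h\mapsto j^*B(h)\eta$ by a finite rank operator. The form
$(u,g)\mapsto\ip{ug}\eta$ on $\E\times\h$ is Hilbert--Schmidt by Bessel's
inequality. For $f\in H$, we thus obtain from \eqref{noise},
\eqref{leibniz} and Lemma~\ref{FOCK}
\begin{align*}
 \ip{u\Omega}{B(f)\eta}&\sim\ip u{Nf},\\
 \ip{u_0g}{B(f)\eta}&=\ip{(Nf)g}\eta+\ip{B(Tf)g}{u_0^*\eta}\sim\ip g{Tf},\\
 \ip{jVf}{B(h)\eta}&=\ip{u_0\Omega}{B(f)B(h)\eta}\sim\ip fh .
\end{align*}
The first two lines say $L\iota\sim V$, and the third says
$L^*V\sim\iota$. Hence $L^*L\iota\sim\iota$ and
$(1+L^*L)^{-1}\iota\sim\frac12\iota$. The complex linear isometry $U_L$ of
\eqref{cayley} therefore satisfies $U_L\iota\sim\binom V0$.

By Lemma~\ref{WITT}, $V$ extends, after zero components are added, to a
restricted Bogoliubov operator on $\h$. Its first component is an
elementary extension of $T$.
\end{proof}

\begin{Rem}
If the test function space is not closed in $\h$, step 1 shows that $T$
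and $\chi$ extend by continuity. So assuming $H$ closed loses nothing.
\end{Rem}

\begin{Ex}
Let $H=\h$. For a Bogoliubov operator the trace condition is empty, and
Binnenhei's criterion reappears. For bounded complex linear $T$ one finds
$\Lambda(J-T^*JT)=4(T^*T-1)_+$. Such a $T$ is implementable exactly when
$(T^*T-1)_+$ is of trace class. For the operator of Example~\ref{EX1},
$\Lambda(J-T^*JT)=0$. For Bosons it is therefore implementable exactly
when $\sum s_n^2<\infty$.
\end{Ex}

\section*{What Is Still Open}
Three questions are not settled above. First, suppose that $TH\subset H$.
For Bosons, $\sum_j\Psi_j\cdot\Psi_j^*$ then maps the von Neumann algebra
of $H$ into itself. For Fermions in a mixed state, Definition~\ref{DEF}
does not demand this, and we have no criterion for that stronger property.

Secondly, the criteria for mixed states involve the choice of an
extension. We have removed this choice only for strict contractions in the
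CAR case (Corollary~\ref{STRICT}).

Finally, Binnenhei expressed the number of implementers of a Bogoliubov
operator through its Fredholm index. The construction in
Theorem~\ref{CAR} uses infinitely many, and we do not know the least
possible number for a general contraction.

\end{document}
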